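\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Bi}{\mathsf{Bi}}
\newcommand{\NB}{\mathsf{NB}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sec}[1]{Sec.\thinspace\ref{#1}}
\newcommand{\Thm}[1]{Theorem~\ref{#1}}
\newcommand{\Eqn}[1]{Eqn.\thinspace(\ref{#1})}
\newtheorem{thm}{Theorem}
\renewcommand{\abstractname}{Summary}

\begin{document}
\title{Markov Infinitely-Divisible Count Processes\\
and Their Convolution Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We correct and simplify the theorem of Wolpert and Brown which asserts that a
stationary, reversible, infinitely divisible Markov chain with full support
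on the nonnegative integers must be constant, iid, or a Poisson or negative
binomial branching process. \emph{As stated, that theorem is false}, and we
give an explicit counterexample. Its proof tacitly assumes that every
convolution root of the chain is Markov. We obtain the full conclusion when
just one root is Markov, a condition that is also necessary. The new proof
consists of one conditional variance and the differential equation
$P''=c\,(P')^2$. The two corollaries of Wolpert and Brown, on thinning and on
random measures, are true as stated, and we prove them directly.
\end{abstract}

\section{Introduction}\label{s:intro}

Counts recorded over time are usually serially dependent. They are often
modeled by a stationary Markov chain whose marginal distribution is Poisson,
negative binomial, or some other infinitely divisible law
\cite{McKe,AlOs,Joe}. It is natural to ask that the joint distributions be
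infinitely divisible too. Following Wolpert and Brown \cite[\S2]{WB}, we call
a process $X=\{X_t\}$ with values in $\bbN_0=\{0,1,\dots\}$ \emph{infinitely
divisible} (ID) if, for each finite set $T$ of times, its joint probability
generating function (pgf) has the form
\begin{equation}\label{e:id}
 \E\prod_{t\in T}z_t^{X_t}
 =\exp\Big\{\sum_{x}\nu_T(x)\Big(\prod_{t\in T}z_t^{x_t}-1\Big)\Big\}
\end{equation}
for a finite measure $\nu_T$ on $\bbN_0^T\setminus\{0\}$. We call it
\emph{MISTI} if it is also Markov, stationary and time-reversible.

Theorem~1 of \cite{WB} asserts that a MISTI process on $\bbZ$ with
$\P[X_t=1]>0$ is constant, iid, or one of two branching processes with
immigration. The result has been quoted in later work on count models
\cite{LMPR}, and we know of no other proof of it. In \cite[\S2.1.3]{WB} an
identity is derived from the Markov property of $X$, and is then required to
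persist when $\nu_T$ is divided by an arbitrary positive integer $m$. The
rescaled identity, however, expresses the Markov property of the $m$th
convolution root of $X$. Infinite divisibility provides that root but does not
make it Markov.

This gap cannot be filled: \Sec{ss:mark} exhibits a MISTI process with full
support that is not on the list. So the printed statement has no proof, and
what we give is a short proof of the corrected statement. It assumes a Markov
root for a single $m\ge2$, where the original argument uses all $m$, and it
reaches the same conclusion. Every process on the list has Markov roots, so no
weaker added hypothesis would suffice. The formal statements are collected in
\Sec{ss:thm}, after the calculations that lead to them.

\subsection{Thinning and Random Measure Processes}\label{ss:thin}

Let $\varphi$ be the pgf of an ID law on $\bbN_0$ and let $0<\rho<1$. Two
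known stationary reversible processes have, at consecutive times, the pgf
\begin{equation}\label{e:thin}
 \E\big[s^{X_1}z^{X_2}\big]
 =\varphi(s)^{1-\rho}\,\varphi(z)^{1-\rho}\,\varphi(sz)^{\rho}.
\end{equation}
The \emph{thinning process} \cite{Joe} is the Markov chain with this bivariate
law. The \emph{random measure process} \cite[\S1.2]{WB} evaluates an
independently scattered random measure on the translates of a fixed set, and
so is ID. Wolpert and Brown deduce from their classification that, outside the
Poisson case, neither process has both properties. \Thm{t:thin} recovers this
without the classification.

\subsection{Marked Two-State Process}\label{ss:mark}

Set $\eps=1/24$, $a=24/25$ and $b=12/13$. Let $B_t$ be the stationary Markov
chain on $\{0,1\}$ with transition matrix and marginal law
\[
 \Pi=\begin{pmatrix}a&\eps a\\ b&2\eps b\end{pmatrix},\qquad
 (\pi_0,\pi_1)=\Big(\frac{300}{313},\frac{13}{313}\Big).
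\]
It is reversible, since $\pi_0\eps a=\pi_1b$. Independently of it, let $W_t$
be iid positive integers with pgf
\[
 g(z)=2-\sqrt{4-3z}=\sum_{j\ge1}\gamma_jz^j,
 \qquad\text{so that}\qquad g(z)^2=4g(z)-3z.
\]
Here $g(1)=1$, and every $\gamma_j$ is positive by the binomial series. Define
\begin{equation}\label{e:mark}
 X_t:=B_tW_t .
\end{equation}
Write $\bar\jmath=\min(j,1)$ and $\gamma_0=1$. Because $X_t$ determines $B_t$,
the process $X$ is a stationary Markov chain, with marginal probabilities
$\pi_{\bar\jmath}\gamma_j>0$ and transition probabilities
$\Pi_{\bar\imath\bar\jmath}\gamma_j$. It inherits detailed balance from $B$.

It remains to show that $X$ is ID. For formal power series, write $F\preceq G$
if every coefficient of $G-F$ is nonnegative. The feature of $g$ that we need
is $0\preceq g^2\preceq4g$. (The law of $W_t$ is an exponentially tilted Sibuya
law \cite{Sibu}, and bounds of this kind are familiar from the theory of
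subexponential sequences \cite{CNW}.)

\subsubsection{A Product Formula}
Split the pgf of $(X_1,\dots,X_n)$ as $F_n=A_n+C_n$, where $A_n$ is the
contribution of $\{B_n=0\}$ and $C_n$ that of $\{B_n=1\}$. Then $A_1=\pi_0$,
$C_1=\pi_1g(z_1)$, and
\[
 A_{n+1}=aA_n+bC_n,\qquad C_{n+1}=\eps\,g(z_{n+1})\,(aA_n+2bC_n).
\]
The ratio $y_n:=bC_n/(aA_n)$ is a formal power series without constant term,
and $A_{n+1}=aA_n(1+y_n)$. Hence
\begin{gather}
 y_1=\eps\,g(z_1),\qquad
 y_{n+1}=\frac{\eps b}{a}\,g(z_{n+1})\,\frac{1+2y_n}{1+y_n},\label{e:y}\\
 F_n=\pi_0a^{n-1}(1+y_1)\cdots(1+y_{n-1})\Big(1+\frac ab\,y_n\Big).
 \label{e:prod}
\end{gather}

\subsubsection{Infinite Divisibility}
We claim that, for every $n$,
\begin{equation}\label{e:cone}
 y_n\succeq0\qquad\text{and}\qquad 2y_n^2\preceq y_n.
\end{equation}
This holds for $n=1$, since $2y_1^2\preceq8\eps y_1$. Suppose it holds for
$y=y_n$, and put $w=(1+2y)/(1+y)$. As $1/(1-y^2)=\sum_ky^{2k}\succeq0$, we have
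\[
 w=1+\frac{y-y^2}{1-y^2}\succeq0,\qquad
 3w-w^2=2+\frac{y}{(1+y)^2}=2+\frac{(y-2y^2)+y^3}{(1-y^2)^2}\succeq0.
\]
Thus $y_{n+1}\succeq0$ by \Eqn{e:y}, and the bounds $g^2\preceq4g$ and
$w^2\preceq3w$ give
\[
 2y_{n+1}^2\preceq\frac{24\,\eps b}{a}\,y_{n+1}\preceq y_{n+1}.
\]
This proves the claim. For $0\le c\le2$, \Eqn{e:cone} implies
$(cy_n)^2\preceq cy_n$, so pairing consecutive terms of the logarithmic series
gives
\[
 \log(1+cy_n)=\sum_{k\text{ odd}}(cy_n)^{k-1}
   \Big[\frac{cy_n}{k}-\frac{(cy_n)^2}{k+1}\Big]\succeq0.
\]
Since $a/b=26/25\le2$, \Eqn{e:prod} now shows that $F_n=F_n(0)\,e^{L}$ for a
series $L\succeq0$ without constant term. Its coefficients are summable,
because $L\preceq e^L=F_n/F_n(0)$. Taking them as $\nu_T$ and using
$F_n(1,\dots,1)=1$ gives \Eqn{e:id} for $T=\{1,\dots,n\}$. Any other finite $T$
is reached by shifting time and setting some $z_t=1$. Therefore $X$ is MISTI.

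\medskip
In \Sec{s:misti} we show that a MISTI process with a Markov root is a branching
process, and in \Sec{s:sol} we identify the possibilities. Continuous time is
treated in \Sec{s:cont}, and \Sec{s:disc} compares the proof with earlier work.

\section{MISTI Processes with a Markov Root}\label{s:misti}

Let $X$ be MISTI with $\P[X_t=1]>0$. By \Eqn{e:id} its marginal pgf is
\[
 \varphi(z)=\exp\{P(z)-P(1)\},\qquad P(z)=\sum_{j\ge1}\theta_jz^j,
\]
with $\theta_j\ge0$, $P(1)<\infty$ and $\theta_1>0$. For $\tau>0$, raising
every joint pgf to the power $\tau$ gives a consistent family of pgfs, and so
defines a stationary reversible ID process $X^{(\tau)}$. The variable
$X^{(\tau)}_t$ has full support because $\theta_1>0$, and
$\P[X^{(\tau)}_1=X^{(\tau)}_2=0]>0$ by \Eqn{e:id}.

Assume now that the \emph{root} $Y=X^{(1/m)}$ is Markov for some integer
$m\ge2$. Realize $X$ as the sum $Y^1+\dots+Y^m$ of independent copies of $Y$.

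\subsection{Three-dimensional Marginals}\label{ss:3dim}

Fix $s\in[0,1]$ and set
\[
 f_j(s):=\E\big[s^{Y_1}\mid Y_2=j\big],\qquad
 h_j(s):=\E\big[s^{X_1}\mid X_2=j\big].
\]
By reversibility, time $1$ may be replaced by time $3$ in both definitions.
Given $(Y^1_2,\dots,Y^m_2)$, the variables $s^{X_1}$ and $s^{X_3}$ are
independent, since $Y$ is Markov, and they have the same mean
$M:=\prod_kf_{Y^k_2}(s)$. Since $X$ is Markov too,
\[
 \E[M^2\mid X_2]=\E\big[s^{X_1}s^{X_3}\mid X_2\big]
   =h_{X_2}(s)^2=\big(\E[M\mid X_2]\big)^2 .
\]
So $M$ has conditional variance zero, and $M=h_{X_2}(s)$ almost surely. By full
support,
\[
 f_{j_1}\cdots f_{j_m}=h_{j_1+\dots+j_m}\qquad
 \text{for all }j_1,\dots,j_m\in\bbN_0 .
\]
Compare the vectors $(j,1,0,\dots,0)$ and $(j,0,0,\dots,0)$. As
$f_0(s)\ge f_0(0)>0$, we get $h_{j+1}=h_jR$ with $R:=f_1/f_0$, and therefore
\begin{equation}\label{e:branch}
 h_j(s)=h_0(s)\,R(s)^j,\qquad j\ge0 .
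\end{equation}
Here $R(1)=1$, and $0\le R\le1$ because $h_0>0$ and every $h_j\le1$. Averaging
over $X_2$,
\begin{equation}\label{e:phi}
 \phi(s,z):=\E\big[s^{X_1}z^{X_2}\big]=h_0(s)\,\varphi\big(zR(s)\big).
\end{equation}
The coefficient of $z$ in $\log\phi$ is $\theta_1R(s)$, and by \Eqn{e:id} it is
also $\sum_i\nu_{\{1,2\}}(i,1)s^i$. Thus $R(s)=\sum_{i\ge0}r_is^i$ is a pgf,
and $X$ is a branching process with offspring pgf $R$ and immigration pgf
$h_0$.

\subsection{Time Reversibility}\label{ss:rev}

Reversibility says that $\phi(s,z)=\phi(z,s)$, that is,
\[
 \log h_0(s)+P\big(zR(s)\big)=\log h_0(z)+P\big(sR(z)\big).
\]
For $0\le s<1$, compare the coefficients of $z^0$, $z^1$ and $z^2$. The term
$\log h_0(z)$ contributes only constants. The first of these is determined by
$h_0(1)=1$, and the other two by setting $s=0$. We obtain
\begin{subequations}
\begin{align}
 h_0(s)&=\varphi(r_0s)/\varphi(r_0),\label{e:z0}\\
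 \theta_1R(s)&=\theta_1r_0+r_1sP'(r_0s),\label{e:z1}\\
 \theta_2R(s)^2&=\theta_2r_0^2+r_2sP'(r_0s)+\tfrac12r_1^2s^2P''(r_0s).
 \label{e:z2}
\end{align}
\end{subequations}
Put $q:=2\theta_2/\theta_1\ge0$, substitute \Eqn{e:z1} into \Eqn{e:z2}, and
divide by $s$:
\[
 (qr_0r_1-r_2)\,P'(r_0s)
  =\tfrac12r_1^2\,s\Big[P''(r_0s)-\frac q{\theta_1}P'(r_0s)^2\Big].
\]
As $s\to0$ the right side vanishes while $P'(r_0s)\to\theta_1>0$. So the
constant on the left is zero, and
\begin{equation}\label{e:ode}
 r_1^2\Big[P''(r_0s)-\frac q{\theta_1}P'(r_0s)^2\Big]=0,\qquad 0<s<1.
\end{equation}

\section{The Solutions}\label{s:sol}

\subsection{The Constant and IID Cases}
If $r_0=0$, then \Eqn{e:z1} and $R(1)=1$ give $R(s)=s$, and \Eqn{e:z0} gives
$h_0=1$. Thus $h_j(s)=s^j$ and the process is constant in time.

If $r_1=0$, then $R$ is constant by \Eqn{e:z1}, so $R=1$. Thus $h_j$ does not
depend on $j$ and the process is iid.

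In all other cases \Eqn{e:ode} says that $(1/P')'=-q/\theta_1$ on the interval
$(0,r_0)$, so
\[
 P'(z)=\frac{\theta_1}{1-qz},\qquad\text{that is,}\qquad
 \theta_j=\theta_1q^{j-1}/j .
\]
Summability forces $q<1$. Now \Eqn{e:z1} and $R(1)=1$ give
\begin{equation}\label{e:R}
 R(s)=r_0+\frac{r_1s}{1-qr_0s},\qquad r_1=(1-r_0)(1-qr_0),\qquad 0<r_0<1 .
\end{equation}
The offspring mean $\rho:=R'(1)=(1-r_0)/(1-qr_0)$ lies in $(0,1)$. With
$p:=1-q$,
\begin{equation}\label{e:par}
 r_0=\frac{1-\rho}{1-\rho q},\qquad
 1-r_0=\frac{\rho p}{1-\rho q},\qquad
 1-qr_0=\frac{p}{1-\rho q}.
\end{equation}
All moments are finite, and $\E[X_{t+1}\mid X_t]=h_0'(1)+\rho X_t$ by
\Eqn{e:branch}. Hence $\Corr(X_s,X_t)=\rho^{|s-t|}$.

\subsection{The Poisson Case}
If $q=0$, then $X_t\sim\Po(\theta)$ with $\theta=\theta_1$. Also
$R(s)=1-\rho+\rho s$, and $h_0$ is the pgf of $\Po(\theta(1-\rho))$. So
Eqns.\thinspace(\ref{e:phi}) and (\ref{e:branch}) become
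\begin{equation}\label{e:po}
\begin{gathered}
 \phi(s,z)=\exp\{\theta(1-\rho)(s+z-2)+\theta\rho(sz-1)\},\\
 X_t=\xi_t+\zeta_t,\qquad \xi_t\sim\Bi(X_{t-1},\rho),\qquad
 \zeta_t\sim\Po\big(\theta(1-\rho)\big).
\end{gathered}
\end{equation}
Here and below, the law of $\xi_t$ is conditional on the past, and that of
$\zeta_t$ is conditional on the past and $\xi_t$.

\subsection{The Negative Binomial Case}
If $0<q<1$, set $\alpha=\theta_1/q$. Then $\varphi(z)=[p/(1-qz)]^\alpha$, so
$X_t\sim\NB(\alpha,p)$. In terms of the $\NB(1,1-qr_0)$ pgf
$G(s)=(1-qr_0)/(1-qr_0s)$, Eqns.\thinspace(\ref{e:z0}) and (\ref{e:R}) give
\begin{align*}
 h_j(s)&=G(s)^\alpha\,\big[r_0+(1-r_0)\,sG(s)\big]^j,\\
 \phi(s,z)&=\big[p(1-qr_0)\big]^\alpha
            \big[(1-qr_0s)(1-qr_0z)-qr_1sz\big]^{-\alpha}.
\end{align*}
Expand the first binomially, and substitute \Eqn{e:par} in both, noting that
$qr_0^2-r_1=(q-\rho)/(1-\rho q)$. The result is
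\begin{equation}\label{e:nb}
\begin{gathered}
 \phi(s,z)=p^{2\alpha}
   \big[(1-q\rho)-q(1-\rho)(s+z)+q(q-\rho)sz\big]^{-\alpha},\\
 X_t=\xi_t+\zeta_t,\qquad
 \xi_t\sim\Bi\Big(X_{t-1},\frac{\rho p}{1-\rho q}\Big),\qquad
 \zeta_t\sim\NB\Big(\alpha+\xi_t,\frac{p}{1-\rho q}\Big).
\end{gathered}
\end{equation}

\subsection{Results}\label{ss:thm}

These calculations give the corrected classification. The list in (c) is that
of \cite[Theorem~1]{WB}.

\begin{thm}\label{t:struc}
Let $\{X_t:t\in\bbZ\}$ be a MISTI process with $\P[X_t=1]>0$. The following are
equivalent.
\begin{itemize}
\item[(a)] The root $X^{(1/m)}$ is Markov for some integer $m\ge2$.
\item[(b)] The process $X^{(\tau)}$ is Markov for every $\tau>0$.
\item[(c)] The process $X$ is of one of four types:
 \begin{enumerate}
 \item constant in time, with any ID marginal law that charges $1$;
 \item iid, with any ID marginal law that charges $1$;
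 \item the $\Po(\theta)$ process of \Eqn{e:po}, with $\theta>0$ and
       $0<\rho<1$;
 \item the $\NB(\alpha,p)$ process of \Eqn{e:nb}, with $\alpha>0$, $0<p<1$ and
       $0<\rho<1$.
 \end{enumerate}
\end{itemize}
Every process listed in (c) is MISTI, and in the last two cases
$\Corr(X_s,X_t)=\rho^{|s-t|}$.
\end{thm}

\begin{proof}
We have shown that (a) implies (c), and (b) clearly implies (a). Each process
in (c), for any admissible parameters, is the Markov chain with initial pgf
$\varphi$ and transition pgfs $h_0R^j$, where $h_0$ is given by \Eqn{e:z0} and
$R(s)$ is $s$, or $1$, or is given by Eqns.\thinspace(\ref{e:R},\,\ref{e:par}).
Its bivariate pgf is symmetric, so it is stationary and reversible. Put
$u_n=z_n$ and $u_t=z_tR(u_{t+1})$ for $t<n$. Integrating out $X_n,\dots,X_1$ in
turn gives
\[
 \E\prod_{t=1}^nz_t^{X_t}=\varphi(u_1)\prod_{t=2}^nh_0(u_t)
 =\exp\Big\{P(u_1)-P(1)+\sum_{t=2}^n\big[P(r_0u_t)-P(r_0)\big]\Big\}.
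\]
The nonconstant coefficients of the exponent are nonnegative and summable, so
$X$ is ID. The $\tau$th power is the same expression with $\tau P$ in place of
$P$. This is the joint pgf of the Markov chain with initial pgf $\varphi^\tau$
and transition pgfs $h_0^\tau R^j$, which proves (b).
\end{proof}

Condition (a) is not automatic.

\begin{thm}\label{t:counter}
The process of \Eqn{e:mark} is MISTI and has full support, but is of none of
the four types in \Thm{t:struc}. Hence Theorem~1 of \cite{WB} is false as
stated.
\end{thm}

\begin{proof}
The first two properties were proved in \Sec{ss:mark}. For each of the four
types, $\P[X_{t+1}=0\mid X_t=j]=h_0(0)\,r_0^j$ is a geometric sequence in
$j\ge0$. For the process of \Eqn{e:mark} this sequence is
$\frac{24}{25},\frac{12}{13},\frac{12}{13},\dots$, which is not geometric.
\end{proof}

Theorems 2 and 3 of \cite{WB} need no assumption on roots.

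\begin{thm}\label{t:thin}
A MISTI process with $\P[X_t=1]>0$ that satisfies \Eqn{e:thin} for some
$0<\rho<1$ has Poisson marginals. Thus, for a non-Poisson ID marginal law that
charges $1$, the thinning process is not ID and the random measure process is
not Markov.
\end{thm}

\begin{proof}
For $j\ge1$ let $\psi_j(s,v)=\sum_{i,k}\nu_{\{1,2,3\}}(i,j,k)\,s^iv^k$. Taking
the coefficient of $z^j$ in the logarithm of \Eqn{e:thin} gives
\begin{equation}\label{e:psi}
 \psi_j(s,1)=\psi_j(1,s)=\theta_j(1-\rho+\rho s^j).
\end{equation}
The coefficients of $\psi_j$ are nonnegative. So $\psi_j=0$ if $\theta_j=0$,
and $\psi_j$ has no term of degree one in $v$ if $j\ge2$. By \Eqn{e:id}, the
coefficient of $z^n$ in $\exp\{\sum_{j\ge1}\psi_j(s,v)z^j\}$ is
\[
 K_n(s,v)=\frac{\E[s^{X_1}v^{X_3};\,X_2=n]}{\E[s^{X_1}v^{X_3};\,X_2=0]},
\]
which by the Markov property is a function of $s$ times a function of $v$. For
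$n=1$ this and \Eqn{e:psi} give $\psi_1(s,v)=\theta_1\ell(s)\ell(v)$, where
$\ell(s)=1-\rho+\rho s$.

If the marginal law is not Poisson, there is a least $n\ge2$ with $\theta_n>0$,
and then
\[
 K_n(s,v)=\frac{\theta_1^n}{n!}\,\ell(s)^n\ell(v)^n+\psi_n(s,v).
\]
The coefficient of $v$ here is a nonzero multiple of $\ell(s)^n$. Since $K_n$
factors, $K_n(s,1)$ is a multiple of $\ell(s)^n$, and hence so is
$\psi_n(s,1)$. This is impossible: by \Eqn{e:psi}, $\psi_n(s,1)$ is nonzero and
has no linear term, whereas $\ell(s)^n$ has one.
\end{proof}

\section{Continuous Time}\label{s:cont}

Let $\{X_t:t\in\bbR\}$ be MISTI, with $\P[X_t=1]>0$ and a Markov root.
\Thm{t:struc} applies to its restriction to $\delta\bbZ$ for each $\delta>0$,
and yields an offspring pgf $R_\delta$ with mean $\rho(\delta)\in[0,1]$. The
Chapman--Kolmogorov equations and \Eqn{e:branch} give
$R_{\delta+\delta'}=R_\delta\circ R_{\delta'}$, so
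$\rho(\delta+\delta')=\rho(\delta)\rho(\delta')$. Being multiplicative and
nonincreasing, $\rho(\delta)$ is identically $0$, identically $1$, or
$e^{-\lambda\delta}$ for some $\lambda>0$.

The first two alternatives are the iid and constant processes. In the third,
the law at lag $\delta$ is given by \Eqn{e:po} or \Eqn{e:nb} with
$\rho=e^{-\lambda\delta}$, the other parameters being fixed by the marginal
law. These are the linear birth and death processes with immigration described
in \cite[\S4]{WB}; see also \cite{LMPR}. Our counterexample is in discrete
time, and we do not know whether the assumption of a Markov root can be dropped
in continuous time.

\section{Discussion}\label{s:disc}

The four families, and the plan of establishing the branching property before
imposing reversibility, are taken from Wolpert and Brown \cite{WB}. The Poisson
process of \Eqn{e:po} goes back to McKenzie \cite{McKe}, and the bivariate law
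in \Eqn{e:nb} to Edwards and Gurland \cite{EG}.

Both halves of the argument are shorter here. In \cite{WB} the branching
property comes from a triply indexed Poisson array, conditioning on
$X_2=0,1,2,\dots$ in turn, and an induction that separates terms by their
degree of homogeneity. \Sec{ss:3dim} replaces all of this by one variance. The
principle behind that step is due to Burke and Rosenblatt \cite{BR}: if a
function of a stationary reversible chain is Markov, then states with the same
image give the same law to the next image. We have proved the case we need, in
which the function is a sum of coordinates. The link between sums of
independent Markov processes and branching with immigration is classical for
continuous state spaces \cite{SW}. In the second half we use the same low-order
coefficients as \cite{WB}, but keep them as generating functions. A quadratic
convolution recurrence is then replaced by the statement that $1/P'$ is affine.

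Without a Markov root the MISTI class is much larger than the list. The argument
of \Sec{ss:mark} applies to any pgf $g$ with $g(0)=0$ and $g^2\preceq Kg$, on
taking $0<\eps\le1/(6K)$, $a=1/(1+\eps)$ and $b=1/(1+2\eps)$. Such a $K$ exists
for every law on the positive integers whose probabilities lie between two
positive multiples of our $\gamma_j$. The nondegenerate MISTI processes
therefore include an infinite-dimensional family, and we leave their complete
description open.

\end{document}
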